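\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dK}{d_{\mathrm{K}}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\tn}[1]{\|#1\|_{\mathbb{T}}}

\begin{document}

\title{Normal and Variance-Gamma approximation of the $D_2$ statistic for all word lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $D_2$ statistic counts the matching words of length $k$ in two sequences, and is a basic tool of alignment-free sequence comparison. For two sequences of independent and identically distributed letters, of comparable lengths $m$ and $n$, we determine its limit laws for all word lengths and obtain Kolmogorov distance bounds of optimal order. For non-uniform letters, we prove that $D_2$ is asymptotically normal if and only if its mean tends to infinity. This closes the gap between the known normal and compound Poisson regimes, as conjectured by Burden, Kantorovitz and Wilson. For uniform letters from an alphabet of size $d$, we show that the distance to an explicit convolution of Variance-Gamma distributions is of exact order $d^{k/2}/\sqrt{mn}$, uniformly in $k$, apart from nine small pairs $(d,k)$. We finish by proving the conjectured central limit theorem for word matches with mismatches.
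\end{abstract}

\noindent{\bf Keywords:} Stein's method, Variance-Gamma approximation, word matches, sequence comparison, rates of convergence

\noindent{\bf AMS 2010 Subject Classification:} 60F05, 92D20

\section{Introduction}

Stein \cite{stein} devised his method to bound the error in the normal approximation of sums of dependent random variables, and Chen \cite{chen} soon adapted it to the Poisson distribution. Gaunt \cite{gaunt14} carried the method over to the Variance-Gamma distributions. His application was the $D_2$ statistic, which goes back to Blaisdell \cite{blaisdell} and compares two biological sequences through the words that they share. He treated words of length one on a binary alphabet, obtaining an error of order $m^{-1}+n^{-1}$ for smooth test functions (see \cite{gaunt20} for other metrics), and pointed to the general case as a hard problem. In this paper we treat every finite alphabet and every word length.

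\begin{definition}
Let $A_1,A_2,\ldots,B_1,B_2,\ldots$ be independent letters from an alphabet of size $d\geq2$, each equal to $a$ with probability $p_a>0$. Put $\bA_i=A_i\cdots A_{i+k-1}$ and $\bB_j=B_j\cdots B_{j+k-1}$. The \emph{$D_2$ statistic} is
\[D_2=\sum_{i=1}^m\sum_{j=1}^n\mathbf{1}\{\bA_i=\bB_j\}=\sum_wX_wY_w,\]
where $X_w$ and $Y_w$ count the word $w$ among $\bA_1,\ldots,\bA_m$ and $\bB_1,\ldots,\bB_n$. We write
\[s_t=\sum_ap_a^t,\qquad\lambda=\E D_2=mns_2^k,\qquad\sigma^2=\Var D_2,\qquad W=\frac{D_2-\lambda}{\sigma}.\]
\end{definition}

We assume throughout that $m\leq n\leq Km$ for a fixed $K$. The positive constants $c$, $C$, $\epsilon$, $k_0$ and those implied by $O(\cdot)$ and $\asymp$ depend only on $p$ and $K$. In particular, they do not depend on $k$. We write $Z$ for a standard normal random variable and $\dK$ for the Kolmogorov distance.

Earlier work is usually stated along the lines $k=\gamma\log_{1/s_2}n+O(1)$, on which $\lambda\asymp n^{2-\gamma}$. Lippert, Huang and Waterman \cite{lhw} obtained a compound Poisson approximation for $\gamma\geq2$ and, for non-uniform letters, a normal limit for $\gamma<1/6$. Burden, Kantorovitz and Wilson \cite{bkw} raised $1/6$ to $1/2$. They conjectured from simulations that normality holds for all $\gamma<2$, also when a fixed number of mismatches is allowed \cite[Section 6]{bkw}. The word lengths that perform best in practice generally lie in the gap between these regimes, and there fitted distributions have been used instead \cite{foret}. For uniform letters, Kantorovitz et al.\ \cite{kbbw} established approximate normality for long words (covering $0<\gamma<2$, according to \cite[Section 1]{bkw}), whereas for fixed $k$ the limit is not normal \cite{lhw}, \cite{rcsw}. As far as we know, the non-uniform range $1/2\leq\gamma<2$ has remained open, and the order of the error was not known in either case when $k$ grows.

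Our first theorem closes the gap and identifies the order of the error.

\begin{theorem}\label{thmN}
Suppose that $p$ is not uniform and that $\lambda\geq1$. Then $\sigma^2\asymp\lambda+n^3s_3^k$ and
\[\dK(W,Z)\leq C\rho,\qquad\text{where}\quad\rho=\frac1\sigma+\frac{n^4s_4^k}{\sigma^3}\leq C\lambda^{-\epsilon}.\]
If $k\geq k_0$, then also $\dK(W,Z)\geq c\rho$.
\end{theorem}

For uniform letters the natural approximation is built from Variance-Gamma distributions. Recall from \cite[Proposition 1.2]{gaunt14} that $\mathrm{VG}_1(r,0,1,0)$ is the law of a sum of $r$ products of pairs of standard normal random variables, all independent. Put
\[r_1=d-1,\qquad r_\ell=(d-1)^2d^{\ell-2}\quad(\ell\geq2),\qquad r=\sum_{\ell=1}^kr_\ell=(d-1)d^{k-1}.\]
With independent $Z_\ell\sim\mathrm{VG}_1(r_\ell,0,1,0)$, define
\begin{equation}\label{defV}
V=d^{-k/2}\sum_{\ell=1}^k(k-\ell+1)Z_\ell,\qquad\tau^2=\Var V,\qquad V_k=V/\tau.
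\end{equation}

\begin{theorem}\label{thmVG}
Suppose that $p$ is uniform and that $\lambda=mnd^{-k}\geq1$. If $r\geq7$, then
\begin{equation}\label{mainVG}
\dK(W,V_k)\asymp\frac{d^{k/2}}{\sqrt{mn}}.
\end{equation}
For every value of $r$,
\begin{equation}\label{mainU}
\dK(W,Z)\asymp\frac{d^{k/2}}{\sqrt{mn}}+\frac1{d^k}.
\end{equation}
\end{theorem}

For fixed $k$, (\ref{mainVG}) is the fast rate $n^{-1}$ of \cite{gaunt14}, now for overlapping words and without any smoothness of the test functions. No continuous distribution approximates $W$ to a better order; see (\ref{lattice}). The condition $r\geq7$ excludes only $k=1$ with $d\leq7$, and $(d,k)=(2,2),(2,3),(3,2)$. Some exclusion is needed, because for $(d,k)=(2,1)$ there can be an atom of order $n^{-1/2}$ \cite[Section 4.2]{gaunt14}. By (\ref{mainU}), the normal approximation is most accurate at $k=\frac23\log_dn+O(1)$, where its error is of order $n^{-2/3}$.

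To complete the picture, let $P_\lambda=\sum_{\ell\geq1}\ell\,\Pi_\ell$, where the $\Pi_\ell$ are independent Poisson random variables with means $\lambda(1-s_2)^2s_2^{\ell-1}$.

\begin{corollary}\label{classify}
Let $n\to\infty$, let $k$ depend on $n$ in any way, and suppose that $\lambda\to\lambda_\infty\in[0,\infty]$. The following limits hold in distribution.

(i) If $\lambda_\infty<\infty$, then $D_2\to P_{\lambda_\infty}$.

(ii) If $p$ is uniform and $k$ is constant, then $W\to V_k$.

(iii) If $\lambda_\infty=\infty$, and either $p$ is not uniform or $k\to\infty$, then $W\to Z$.

\noindent Every sequence of parameters with $n\to\infty$ has a subsequence of one of these types. Hence the conditions in (iii) are necessary and sufficient for asymptotic normality.
\end{corollary}

Part (i) is due to \cite{lhw}, and part (ii) is an explicit form of the known limit for fixed $k$ \cite{rcsw}.

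The proofs have three main ingredients. The first is a bound on joint match probabilities through spanning trees, which takes the place of the maximal degree of the dependency graph used in \cite{bkw}. The second is a pair of successive Edgeworth expansions, one in each sequence, to which we apply the symmetry argument of Pickett \cite{pickett} and Gaunt \cite{gaunt14} with bounds that are uniform in $k$. The third is a system of markers that isolates independent bilinear forms inside $D_2$. It controls the characteristic function up to frequencies at the scale of the integer lattice.

In Section 2 we estimate the moments of $D_2$. Section 3 contains the bounds from Stein's method and the estimates for high frequencies. In Section 4 we prove the results above and then apply the method to matches with mismatches. The longer technical proofs are deferred to Appendix A, and Appendix B states the standard results that we quote.

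\section{The $D_2$ statistic and its moments}

Except in Proposition \ref{cp}, we assume that $\lambda\geq1$, so that $k\leq C\log n$. Only finitely many triples $(m,n,k)$ then have $n$ below a given bound, and for these the theorems hold after adjusting the constants. We may therefore assume that $n$ is large. When convenient, the sequences are indexed by $\mathbb{Z}$.

Let $p(w)$ be the probability of a word $w$, let $p_*=\max_ap_a$, and put
\[\eta=p_*/\sqrt{s_2}<1.\]
Since $s_{t+1}=\E p_{A_1}^t$, H\"older's inequality shows that $s_{t+1}^{1/t}$ is non-decreasing in $t>0$ and at most $p_*$, and that $\log s_t$ is convex. The monotonicity and the convexity are strict if $p$ is not uniform. Also $s_{t+1}\leq p_*s_t$, and so
\begin{equation}\label{elem}
\sqrt{s_2}\leq\eta,\qquad np_*^k\leq C\lambda^{1/2}\eta^k,\qquad n^3s_3^k\leq C\lambda^{3/2}\eta^k.
\end{equation}

For $\alpha=(i,j)$ let $I_\alpha=\mathbf{1}\{\bA_i=\bB_j\}$. We call $\bA_i$ and $\bB_j$ the \emph{windows} of $\alpha$, and $j-i$ its \emph{diagonal}. Two indices are \emph{adjacent} if their windows overlap in at least one of the sequences. This defines a dependency graph for the $I_\alpha$.

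Consider a tuple $(\alpha_1,\ldots,\alpha_q)$, $q\leq4$, that is connected in this graph. Its $2q$ windows fall into \emph{clusters}, the classes of the transitive closure of overlapping. The indices are the edges of a connected bipartite multigraph on the clusters. Hence the number $\nu$ of clusters satisfies $2\leq\nu\leq q+1$. At most $Ck^{2q}n^\nu$ tuples have $\nu$ clusters.

\begin{lemma}\label{forest}
(i) For a connected tuple with $\nu$ clusters and any partition $\pi$ of $\{1,\ldots,q\}$,
\[\prod_{S\in\pi}\E\prod_{l\in S}I_{\alpha_l}\leq s_\nu^k.\]
(ii) If $\alpha$ and $\beta$ lie on different diagonals, then $s_2^{2k}\leq\E I_\alpha I_\beta\leq p_*^{2k}$.
\end{lemma}

\begin{proof}
Regard the event $I_{(i,j)}=1$ as $k$ edges, joining $A_{i+h}$ to $B_{j+h}$ for $0\leq h<k$. If a set of edges forms a forest whose components have $e_1,e_2,\ldots$ edges, then the probability that every edge joins equal letters is $\prod_ls_{e_l+1}$.

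(i) Give each class of $\pi$ its own independent copy of the sequences. Keep only $\nu-1$ of the indices, forming a spanning tree of the clusters. They give $k(\nu-1)$ edges between letters, and a letter meets at most one edge from each index. A non-backtracking path of letters therefore projects to a non-backtracking path in the tree. So the edges form a forest, and each component has at most one letter in each cluster. Now use $s_{e+1}\leq s_\nu^{e/(\nu-1)}$ for $e\leq\nu-1$.

(ii) The $2k$ edges are distinct. A cycle would alternate between edges of $\alpha$ and of $\beta$, and every two steps would shift the position by the same non-zero amount. So there is no cycle, and we use $s_2^e\leq s_{e+1}\leq p_*^e$.
\end{proof}

Exact formulas for the variance are known (see \cite{kbbw}, \cite{foret}). We need only the following estimates.

\begin{lemma}\label{moments}
We have $\sigma^2=\sigma_0^2+\sigma_1^2$, where
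\begin{equation}\label{sig0}
\sigma_0^2=\sum_{|h|<k}(m-|h|)(n-|h|)\big(s_2^{k+|h|}-s_2^{2k}\big)\asymp\lambda,
\end{equation}
and $\sigma_1^2$ and $\kappa=\E(D_2-\lambda)^3$ have the following properties.

(i) If $p$ is uniform, then $\sigma_1^2=0$ and $|\kappa|\leq C\lambda$.

(ii) If $p$ is not uniform, then $cn^3s_3^k\leq\sigma_1^2\leq C(n^3s_3^k+k^2\eta^{2k}\lambda)$ and $|\kappa|\leq C\rho\sigma^3$. Moreover, $\kappa\geq c\rho\sigma^3$ for $k\geq k_0$.

(iii) If $p$ is not uniform and $\delta=(1+np_*^k)/\sigma$, then
\[\sum_{\nu=2}^4n^\nu s_\nu^k\leq C\rho\sigma^3,\qquad\sum_{\nu=2}^5n^\nu s_\nu^k\leq C\delta\rho\sigma^4,\qquad\rho\leq C\delta\leq C\lambda^{-\epsilon}.\]
\end{lemma}

\begin{proof}
The pairs on a common diagonal contribute $\sigma_0^2$ to the variance. By Lemma \ref{forest}(ii), all other covariances are non-negative, and they vanish if $p$ is uniform. Those with $\nu=2$ total at most $Ck^2n^2p_*^{2k}\leq Ck^2\eta^{2k}\lambda$. A pair with $\nu=3$ whose overlapping windows are offset by $h$ has covariance $s_3^{k-h}s_2^{2h}-s_2^{2k}$. For non-uniform $p$ we have $s_2^2<s_3$, so these covariances sum to a quantity of exact order $n^3s_3^k$.

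Next, $\kappa$ is the sum of the joint cumulants of $(I_{\alpha_1},I_{\alpha_2},I_{\alpha_3})$ over connected triples. Each cumulant is the \emph{leading term} $\E I_{\alpha_1}I_{\alpha_2}I_{\alpha_3}$ plus multiples of four products of lower moments.

Let $\nu=2$. A triple on one diagonal with spread $h$ has leading term $s_2^{k+h}$, so these terms have a sum of exact order $\lambda$. Every other term is $O(p_*^{2k})$, and these total $O(k^6\eta^{2k}\lambda)$.

If $\nu\geq3$, some window overlaps no other. For uniform $p$, the corresponding indicator is then independent of the other two, and the cumulant vanishes. This proves (i). Assume from now on that $p$ is not uniform.

The triples with $\nu=3$ contribute $O(k^6n^3s_3^k)$. Because $s_3^2<s_2s_4$,
\begin{equation}\label{mid}
n^3s_3^k\leq C\ee^{-ck}(\lambda+n^4s_4^k).
\end{equation}
In particular, $\rho\sigma^3\asymp\lambda+n^4s_4^k$.

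Let $\nu=4$, so that the $3k$ edges form a forest, and put $\vartheta=s_3^{1/2}/s_4^{1/3}<1$. In a product of lower moments, all components have at most two edges, so the product is at most $\vartheta^{3k}s_4^k$. For the leading term, let $h\leq2k$ be the largest offset between two windows of one cluster. A component with three edges contains a letter common to these two windows, so there are at most $\max\{k-h,0\}$ such components. At least $h$ edges therefore lie in smaller components, and the leading term is at most $\vartheta^hs_4^k$. There are at most $C(1+h)^2n^4$ triples with a given $h$, and at least $cn^4$ with $h=0$, for which the leading term equals $s_4^k$. So the leading terms have a sum of exact order $n^4s_4^k$.

Altogether, $\kappa$ is a positive quantity of exact order $\lambda+n^4s_4^k$ plus an error $O(k^6\ee^{-ck}(\lambda+n^4s_4^k))$. This proves (ii).

The inequalities in (iii) follow from $s_{t+1}\leq p_*s_t$, from $\lambda\leq n^2$, and from $np_*^k/\sigma\leq C\min\{\eta^k,\ee^{Ck}n^{-1/2}\}\leq Cn^{-\epsilon}$.
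\end{proof}

\section{Stein's method for word matches}

\subsection{Compound Poisson approximation}

We need a form of the compound Poisson approximation of \cite{lhw} that remains useful when $\lambda$ grows slowly. The proof is the usual declumping argument \cite{agw}, \cite{agg}.

\begin{proposition}\label{cp}
For all $\lambda>0$, $d_{\mathrm{TV}}(D_2,P_\lambda)\leq Ck^2\eta^k(1+\lambda)^{3/2}$.
\end{proposition}

\begin{proof}
For $\alpha\in[1,m]\times[1,n]$ and $1\leq\ell\leq k$, let $J_{\alpha,\ell}$ indicate that a maximal run of exactly $\ell$ consecutive word matches along the diagonal starts at $\alpha$. Its mean is $(1-s_2)^2s_2^{k+\ell-1}$. We have $D_2=\sum\ell J_{\alpha,\ell}$ unless there is a match on the frame surrounding the rectangle, or a run longer than $k$ starts inside it. These events, and the event that $\Pi_\ell\neq0$ for some $\ell>k$, have probability at most $C(n+\lambda)s_2^k$.

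Apply (\ref{AGG}), taking two indicators to be neighbours if their first or their second coordinates differ by at most $2k+1$. Then $b_1\leq C\lambda kns_2^k$. For $\alpha\neq\beta$ we have $\sum_{\ell,\ell'}\E J_{\alpha,\ell}J_{\beta,\ell'}\leq p_*^{2k}$. This follows from Lemma \ref{forest}(ii) on different diagonals, and on one diagonal it holds because distinct runs use disjoint letters. If the windows are disjoint in one of the sequences, the sum is also at most $s_3^k$. For $\alpha=\beta$ and $\ell\neq\ell'$ the product vanishes. Hence $b_2\leq C(k^2n^2p_*^{2k}+kn^3s_3^k)$, and (\ref{elem}) completes the proof.
\end{proof}

\begin{corollary}\label{small}
If $1\leq\lambda\leq\eta^{-k/4}$, then $\sigma^2\asymp\lambda$ and $\dK(W,Z)\leq C\lambda^{-1/2}$.
\end{corollary}

\begin{proof}
The variable $P_\lambda$ has mean $\lambda$ and variance $\lambda(1+s_2)/(1-s_2)$. It is infinitely divisible, and the Berry--Esseen theorem shows that its standardisation is within $C\lambda^{-1/2}$ of $Z$. By Lemma \ref{moments}, (\ref{elem}) and $n^{-1}\leq s_2^{k/2}$, we have $\sigma^2/\Var P_\lambda=1+O(k^2\eta^k\lambda^{1/2})$. This error and the one in Proposition \ref{cp} are both $O(\lambda^{-1/2})$, since $k^2\eta^k\lambda^2\leq C$.
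\end{proof}

\subsection{A local expansion}

The next lemma is Tikhomirov's form \cite{tikh} of Stein's method, carried one term further. Similar expansions for smooth test functions appear in \cite{barbour} and \cite{fang}.

\begin{lemma}\label{local}
Let $(\xi_\alpha)$ be a finite family of bounded centred random variables with a dependency graph. Suppose that $S=\sum\xi_\alpha$ has variance $1$, and put
\[R=\sum_{(\alpha_1,\ldots,\alpha_4)\ \mathrm{connected}}\ \sum_\pi\prod_{E\in\pi}\E\prod_{l\in E}|\xi_{\alpha_l}|,\]
where $\pi$ runs over the partitions of $\{1,2,3,4\}$. Then, with an absolute constant $C$,
\[\big|\E\ee^{\ii tS}-\exp(-t^2/2-\ii t^3\E S^3/6)\big|\leq CRt^2.\]
\end{lemma}

\begin{proof}
Let $\phi(t)=\E\ee^{\ii tS}$. Given a connected $q$-tuple with $q\leq3$, let $P$ be a product of some of its variables. Let $U$ be the sum of the $\xi_\beta$ with $\beta$ equal or adjacent to an entry of the tuple. Since $P$ is independent of $S-U$,
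\[\E[P\ee^{\ii tS}]=\phi(t)\E P+\E[(P-\E P)(1-\ee^{-\ii tU})\ee^{\ii tS}].\]
Expand $1-\ee^{-\ii tU}$ up to the power $3-q$, with a remainder bounded by $|tU|^{4-q}$. On multiplying out the powers of $U$, the retained terms become multiples of expectations $\E[P'\ee^{\ii tS}]$ for longer connected tuples, with one further factor $t$ for each new entry.

Start from $\phi'(t)=\ii\sum_\alpha\E[\xi_\alpha\ee^{\ii tS}]$ and apply this identity at most three times. All remainders involve connected $4$-tuples and carry the factor $|t|^3$, so
\[\phi'(t)=(c_1t+c_2t^2)\phi(t)+O(R|t|^3),\]
where $c_1,c_2$ do not depend on $t$. Comparing Taylor series at the origin gives $c_1=-1$ and $c_2=-\ii\E S^3/2$. Solving the differential equation, the error is at most $CR\int_0^{|t|}x^3\ee^{(x^2-t^2)/2}\dd x\leq CRt^2$.
\end{proof}

For $S=W$ we have $|\xi_\alpha|\leq(I_\alpha+\E I_\alpha)/\sigma$, and Lemma \ref{forest}(i) gives
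\begin{equation}\label{Rbound}
R\leq\frac{Ck^8}{\sigma^4}\sum_{\nu=2}^5n^\nu s_\nu^k.
\end{equation}

\subsection{Estimates at high frequencies}

Put $\Phi(\theta)=|\E\ee^{\ii\theta D_2}|$. The following three lemmas are proved in Appendix A. The first exploits the interaction between the two sequences, and holds for every $p$.

\begin{lemma}\label{marker}
If $k\geq k_0$ and $|\theta|\leq1$, then
\[\Phi(\theta)\leq\exp\big(-k^{-C}\min\{\theta^2\lambda,\eta^{-2k}\}\big)+2\ee^{-cn/k}.\]
\end{lemma}

The second covers the case in which the fluctuations of the separate sequences dominate the variance.

\begin{lemma}\label{linear}
Suppose that $p$ is not uniform and that $ns_3^k\geq s_2^k$. If $|\theta|\leq cn^{-1}(s_3/s_4)^k$, then $\Phi(\theta)\leq\exp(-c\theta^2\sigma^2/k)+n^{-10}$.
\end{lemma}

The third is needed for uniform letters when $n$ is very large compared with $d^k$.

\begin{lemma}\label{arcs}
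Suppose that $p$ is uniform, that $r\geq7$ and that $T=n^{4/25}\leq\sqrt\lambda$. Then
\[\int_T^{\sqrt\lambda}\Phi(t/\sqrt\lambda)^{9/10}\,\frac{\dd t}{t}\leq\frac{\ee^{Ck}}{n}.\]
\end{lemma}

\section{Limit theorems for the $D_2$ statistic}

By Chebyshev's inequality, the integer-valued variable $D_2$ has an atom of mass at least $c/\sigma$. Hence
\begin{equation}\label{lattice}
\dK(W,\xi)\geq c/\sigma\quad\text{for every random variable $\xi$ with a continuous law.}
\end{equation}

\subsection{Non-uniform letters}

\begin{proof}[Proof of Theorem \ref{thmN}]
The order of $\sigma^2$ and the bound on $\rho$ are in Lemma \ref{moments}. If $\lambda\leq\eta^{-k/4}$, then $n^4s_4^k\leq C\lambda^2\eta^{2k}\leq C\lambda$, so $\rho\asymp\lambda^{-1/2}$. Corollary \ref{small} and (\ref{lattice}) give the theorem in this case.

Let $\lambda>\eta^{-k/4}$. Then $n^2\leq K\lambda s_2^{-k}\leq K\lambda^C$. By (\ref{Rbound}), Lemma \ref{moments} and $k\leq C\log n$, there is an $\epsilon>0$ such that
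\begin{equation}\label{slack}
R\leq\rho n^{-\epsilon},\qquad|\E W^3|\leq C\rho.
\end{equation}
Put $T=n^{\epsilon/2}$ and $\phi(t)=\E\ee^{\ii tW}$. Lemma \ref{local} gives
\[\int_0^T|\phi(t)-\ee^{-t^2/2}|\,\frac{\dd t}{t}\leq C|\E W^3|+CRT^2\leq C\rho.\]

Now let $T\leq t\leq c/\rho$ with $c$ small, and put $\theta=t/\sigma\leq c/(\rho\sigma)\leq1$. If $ns_3^k\geq s_2^k$, then $\sigma^2\asymp n^3s_3^k$ and $\rho\sigma\geq cn(s_4/s_3)^k$, so Lemma \ref{linear} applies. If $ns_3^k<s_2^k$, then $\sigma^2\asymp\lambda$ and $k\geq c\log n$. In that case Lemma \ref{marker} applies, and $\min\{\theta^2\lambda,\eta^{-2k}\}$ is at least a positive power of $n$. Either way, $|\phi(t)|\leq2n^{-10}$. As $\rho\geq n^{-2}$, the smoothing inequality (\ref{esseen}) with $T_1=c/\rho$ yields $\dK(W,Z)\leq C\rho$.

Finally, let $k\geq k_0$. Then $\E W^3\asymp\rho$, and $\rho$ is at most a negative power of $n$. For $1\leq t\leq2$, Lemma \ref{local} gives
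\[-\mathrm{Im}\,\phi(t)=\ee^{-t^2/2}\sin(t^3\E W^3/6)+O(\rho n^{-\epsilon})\geq c\rho.\]
The lower bound follows from (\ref{reverse}).
\end{proof}

\begin{remark}\emph{Some relation between $m$ and $n$ is necessary. For arbitrary $m$ and $n\geq4k$, the proof of Lemma \ref{moments} gives $\sigma^2\geq cmn^2s_3^k$. Hence $\E|W|\leq2\lambda/\sigma\leq C\{m(s_2^2/s_3)^k\}^{1/2}$. If $m$ grows subexponentially in $k$, then $W\to0$, however large $n$ and $\lambda$ may be.}
\end{remark}

\subsection{Uniform letters}

In this subsection $p$ is uniform, $N=d^k$ and $W_0=(D_2-\lambda)/\sqrt\lambda$.

\subsubsection{Proof Part I: The Gaussian bilinear form}

We first diagonalise the covariance of overlapping word counts, as is done for the serial test \cite{good}. Let $e_0\equiv1,e_1,\ldots,e_{d-1}$ be an orthonormal basis of the functions of one uniform letter. A \emph{pattern} is a string $\chi=(c_1,\ldots,c_\ell)$ in $\{0,\ldots,d-1\}$ with $\ell\leq k$ and $c_1,c_\ell\neq0$. There are $r_\ell$ patterns of length $\ell$, and $r\geq N/2$ in all. Put $\omega_\chi=k-\ell+1$, and note that $\sum\omega_\chi^2\asymp\sum\omega_\chi^4\asymp N$. The functions
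\[e_{\chi,h}(w)=\prod_{j=1}^\ell e_{c_j}(w_{h+j}),\qquad0\leq h<\omega_\chi,\]
form an orthonormal basis of the space $\mathcal H$ of centred functions of a uniform word. For $y=\sum y_{\chi,h}e_{\chi,h}$, define $\Pi y\in\mathbb{R}^r$ by $(\Pi y)_\chi=\sum_hy_{\chi,h}$. Put $\|y\|=\max_w|y(w)|$ and
\[U(y)=\frac1{\sqrt m}\sum_{i=1}^my(\bA_i),\qquad U'(y)=\frac1{\sqrt n}\sum_{j=1}^ny(\bB_j).\]
Define
\[Q_2(y)=\sum_{h\in\mathbb{Z}}\E y(\bA_0)y(\bA_h),\qquad Q_3(y)=\sum_{h,h'\in\mathbb{Z}}\E y(\bA_0)y(\bA_h)y(\bA_{h'}).\]
These sums have $O(k)$ and $O(k^2)$ non-zero terms. Counting boundary terms gives
\begin{equation}\label{bdry}
\E U(y)^2=Q_2(y)+O\Big(\frac{k^2\|y\|^2}{m}\Big),\qquad\E U(y)^3=\frac{Q_3(y)}{\sqrt m}+O\Big(\frac{k^3\|y\|^3}{m^{3/2}}\Big).
\end{equation}
The associated multilinear forms do not change when an argument $e_{\chi,h}$ is replaced by $e_{\chi,0}$. Therefore
\begin{equation}\label{Q23}
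Q_2(y)=|\Pi y|^2,\qquad Q_3(y)=\mathcal K(\Pi y),
\end{equation}
for a cubic form $\mathcal K(z)=\sum\mathcal K_{\chi\chi'\chi''}z_\chi z_{\chi'}z_{\chi''}$ with symmetric coefficients.

Let $\hat Y(w)=\sqrt{N/n}\,(Y_w-n/N)$. Then $\hat Y=N^{-1/2}\sum U'(e_{\chi,h})e_{\chi,h}$, and
\begin{equation}\label{bilinear}
W_0=U(\hat Y)=N^{-1/2}\sum_{\chi,h}U(e_{\chi,h})U'(e_{\chi,h}).
\end{equation}
Let $g,g'$ be standard Gaussian vectors in $\mathbb{R}^r$, independent of each other and of the letters. We may realise the variable $V$ of (\ref{defV}) as $N^{-1/2}\sum\omega_\chi g_\chi g'_\chi$. With $G=N^{-1/2}\sum g_\chi e_{\chi,h}\in\mathcal H$, we have
\begin{equation}\label{dual}
g\cdot\Pi\hat Y=U'(G),\qquad g'\cdot\Pi G=V.
\end{equation}

Fix $k$ for a moment and let $m,n\to\infty$ in (\ref{bilinear}). The central limit theorem for $(k-1)$-dependent vectors shows that $W_0\to V$, which proves Corollary \ref{classify}(ii). The second moments also converge. So (\ref{sig0}) gives $\tau^2=\sum_{|h|<k}(d^{-|h|}-d^{-k})\in[1/2,3]$ and then, uniformly in $k$,
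\begin{equation}\label{scale}
\sigma^2/\lambda=\tau^2+O(n^{-1}).
\end{equation}
Similarly, for $m=n\to\infty$ we have $n\E W_0^3\to N^{-3/2}\Sigma$, where
\begin{equation}\label{tensor}
\Sigma:=\sum\omega_\chi\omega_{\chi'}\omega_{\chi''}\mathcal K_{\chi\chi'\chi''}^2\leq CN^2.
\end{equation}
The inequality holds because $n|\E W_0^3|\leq C\sqrt N$, by Lemma \ref{moments}(i).

If $r\geq7$, the characteristic function of $V$ satisfies
\begin{equation}\label{psi}
\psi(t)=\E\ee^{-t^2Q_2(G)/2}=\prod_\chi\Big(1+\frac{t^2\omega_\chi^2}{N}\Big)^{-1/2}\leq\Big(1+\frac{t^2}{2r}\Big)^{-r/2}\leq\frac{C}{(1+|t|)^7}.
\end{equation}
In particular, the density of $V$ is then bounded uniformly in $k$.

\begin{lemma}\label{VZ}
For every $k$, $\dK(V_k,Z)\asymp N^{-1}$.
\end{lemma}

\begin{proof}
We have $V_k\stackrel{\mathcal D}{=}\sqrt\Theta Z$, where $\Theta=\sum\omega_\chi^2g_\chi^2/(N\tau^2)$ is independent of $Z$, has mean $1$ and has variance of order $N^{-1}$. The function $u\mapsto\PP(\sqrt uZ\leq x)$ is bounded, and its first two derivatives are bounded on $u\geq1/2$, uniformly in $x$. Taylor's formula at $u=1$ gives the upper bound. For $1\leq t\leq2$, put $x_\chi=t^2\omega_\chi^2/(N\tau^2)\leq4$. Then
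\[\log\psi(t/\tau)+t^2/2=\tfrac12\sum\{x_\chi-\log(1+x_\chi)\}\geq c/N,\]
and (\ref{reverse}) gives the lower bound.
\end{proof}

\subsubsection{Proof Part II: Two expansions and a symmetry argument}

\begin{proposition}\label{two}
Suppose that $r\geq7$ and $n\geq N^{9/8}$. For $0\leq t\leq n^{4/25}$,
\[|\E\ee^{\ii tW_0}-\psi(t)|\leq\frac{C\sqrt N}{n}\cdot\frac{t^2+t^6}{(1+t)^{13/2}}+\frac{C}{n^8}.\]
\end{proposition}

\begin{proof}
\emph{The expansion in one sequence.} Let $y\in\mathcal H$ satisfy $\|y\|\leq n^{33/200}$. By (\ref{FMN}), the cumulant series of $\log\E\ee^{\ii U(y)}$ converges, and its terms of order at least four total $O(k^3\|y\|^4/m)$. Also $|Q_3(y)|/\sqrt m\leq Ck^2\|y\|^3/\sqrt m\leq1$. Using (\ref{bdry}) and exponentiating, we get
\begin{equation}\label{edge}
\E\ee^{\ii U(y)}=\ee^{-Q_2(y)/2}\bigg\{1-\frac{\ii Q_3(y)}{6\sqrt m}+O\bigg(\frac{k^4(\|y\|^2+\|y\|^6)}{n}\bigg)\bigg\}.
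\end{equation}
The same formula holds for $U'$, with $n$ in place of $m$.

Define the Hermite polynomial $H(g)=\mathcal K(\partial_z)\ee^{z\cdot g-|z|^2/2}\big|_{z=0}$. It is odd and of degree at most three. By (\ref{tensor}), $\E H(g)^2=6\sum\mathcal K_{\chi\chi'\chi''}^2\leq CN^2$. Moreover, $\E[H(g)\ee^{\ii g\cdot z}]=-\ii\mathcal K(z)\ee^{-|z|^2/2}$. With $H_m=1+H/(6\sqrt m)$, the main part of (\ref{edge}) is therefore
\begin{equation}\label{herm}
\ee^{-Q_2(y)/2}\Big\{1-\frac{\ii Q_3(y)}{6\sqrt m}\Big\}=\E\big[H_m(g)\ee^{\ii g\cdot\Pi y}\big].
\end{equation}

\emph{The expansion in both sequences.} Each $Y_w$ is a sum of $k$ binomial variables, and each $G(w)$ is Gaussian with variance at most $k$. Since $n\geq N$, Bernstein's inequality gives
\[\PP(\|\hat Y\|\geq x)+\PP(\|G\|\geq x)\leq CkN\ee^{-cx/k},\qquad x\geq k.\]
So every fixed $L^q$ norm of $\|\hat Y\|$ and $\|G\|$ is $O(k^2)$. Both are at most $n^{1/200}$ outside an event of probability $n^{-20}$.

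Condition on $\hat Y$ and apply (\ref{edge}) and (\ref{herm}) with $y=t\hat Y$. By (\ref{dual}), the main term is $\E[H_m(g)\ee^{\ii tU'(G)}]$. Now condition on $g$ and apply the formulas for $U'$ with $y=tG$. This gives
\begin{equation}\label{double}
\E\ee^{\ii tW_0}=\E\big[H_m(g)H_n(g')\ee^{\ii tV}\big]+O\bigg(\frac{k^4(t^2+t^6)}{n}(E_1+E_2)+\frac1{n^8}\bigg).
\end{equation}
Here $n^{-8}$ accounts for the exceptional events, by the Cauchy--Schwarz inequality, and
\[E_1=\E\big[(1+\|\hat Y\|^6)\ee^{-t^2Q_2(\hat Y)/2}\big],\qquad E_2=\E\big[|H_m(g)|(1+\|G\|^6)\ee^{-t^2Q_2(G)/2}\big].\]
By (\ref{dual}), (\ref{edge}) and (\ref{psi}),
\[\E\ee^{-t^2Q_2(\hat Y)/2}=\E\ee^{\ii tU'(G)}\leq C\psi(t)+n^{-20}\leq C(1+t)^{-7}.\]
Apply H\"older's inequality with exponent $14/13$ on the exponential factors, and use (\ref{hyper}) for $H$. We obtain
\[E_1+E_2\leq Ck^{12}(1+N/\sqrt n)(1+t)^{-13/2}.\]
As $n\geq N^{9/8}$, we have $k^{16}(1+N/\sqrt n)\leq C\sqrt N$. So the error in (\ref{double}) is of the required size.

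\emph{The symmetry argument.} The map $(g,g')\mapsto(-g,-g')$ preserves $V$ and changes the signs of $H(g)$ and $H(g')$. Both terms of order $n^{-1/2}$ in (\ref{double}) therefore vanish, and
\[\E\big[H_m(g)H_n(g')\ee^{\ii tV}\big]=\psi(t)+\frac{\E[H(g)H(g')\ee^{\ii tV}]}{36\sqrt{mn}}.\]
Put $t_\chi=t\omega_\chi/\sqrt N$, $u_\chi=t_\chi/(1+t_\chi^2)$ and $v_\chi=t_\chi u_\chi$. A Gaussian integral gives
\[\E\ee^{z\cdot g-|z|^2/2+z'\cdot g'-|z'|^2/2+\ii tV}=\psi(t)\exp\sum_\chi\Big\{\ii u_\chi z_\chi z'_\chi-\frac{v_\chi}2\big(z_\chi^2+z_\chi'^2\big)\Big\}.\]
Applying $\mathcal K(\partial_z)\mathcal K(\partial_{z'})$ at the origin, we find that
\[\frac{|\E[H(g)H(g')\ee^{\ii tV}]|}{\psi(t)}\leq6\sum u_\chi u_{\chi'}u_{\chi''}\mathcal K_{\chi\chi'\chi''}^2+9\sum_{\chi'}u_{\chi'}\Big(\sum_\chi v_\chi\mathcal K_{\chi\chi\chi'}\Big)^2.\]
The first sum is at most $t^3N^{-3/2}\Sigma$. For the second, use the Cauchy--Schwarz inequality and $\sum v_\chi^2\leq Ct^4/N$ to get the bound $Ct^5N^{-3/2}\Sigma$. By (\ref{tensor}), the right-hand side is at most $C\sqrt N(t^3+t^5)$. Together with (\ref{psi}), this completes the proof.
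\end{proof}

\subsubsection{Proof Part III: Conclusion}

\begin{proof}[Proof of Theorem \ref{thmVG}]
Suppose first that $n\leq N^{9/8}$, so that $k\geq c\log n$. We claim that $\dK(W,Z)\leq C\lambda^{-1/2}$. By Corollary \ref{small}, we may assume that $\lambda>\eta^{-k/4}=N^{1/8}$. By (\ref{Rbound}), $R\leq Ck^8(1+n/N)^3/\lambda$. The quantity $(1+n/N)^3\lambda^{-1/2}$ is $O(N^{-1/16})$ if $n\leq N$, and is $O(n^2N^{-5/2})=O(N^{-1/4})$ otherwise. Thus (\ref{slack}) holds with $\lambda^{-1/2}$ in place of $\rho$. The argument following (\ref{slack}), with Lemma \ref{marker}, proves the claim. Since $N^{-1}\leq\lambda^{-1/2}$ here, Lemma \ref{VZ} gives $\dK(W,V_k)\leq C\lambda^{-1/2}$.

Suppose next that $n>N^{9/8}$ and $r\geq7$, and put $T=n^{4/25}$. Apply (\ref{esseen}) to $W_0$ and $V$ with $T_1=\sqrt\lambda$. On $[0,1/n]$ the difference of the characteristic functions is $O(t)$. The interval $[1/n,T]$ contributes $O(\sqrt N/n)$, by Proposition \ref{two}. On $[T,\sqrt\lambda]$, the function $\psi$ contributes $O(T^{-7})=O(1/n)$.

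For $t\in[T,\sqrt\lambda]$ we also have $\Phi(t/\sqrt\lambda)^{1/10}\ee^{Ck}=O(1)$, where $C$ is the constant of Lemma \ref{arcs}. This is trivial for $k<k_0$. For $k\geq k_0$ it follows from Lemma \ref{marker}, because $T^2\geq N^{1/3}$ and $\eta^{-2k}=N$. Hence, by Lemma \ref{arcs}, the characteristic function of $W_0$ contributes $O(1/n)$ on this interval.

We conclude that $\dK(W_0,V)\leq C\lambda^{-1/2}$. As $V_k$ is a scale mixture of centred normal laws, $\dK(xV_k,V_k)\leq C|x-1|$ for $x$ near $1$. So (\ref{scale}) gives $\dK(W,V_k)\leq C\lambda^{-1/2}$. With (\ref{lattice}), this proves (\ref{mainVG}).

For $r\geq7$, Lemma \ref{VZ} and (\ref{lattice}) now give
\[\max\{c\lambda^{-1/2},\,cN^{-1}-C\lambda^{-1/2}\}\leq\dK(W,Z)\leq C(\lambda^{-1/2}+N^{-1}),\]
which implies (\ref{mainU}). For the finitely many $k$ with $r\leq6$, both sides of (\ref{mainU}) are of order $1$, since $W\to V_k$ and $V_k$ is not normal.
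\end{proof}

\begin{proof}[Proof of Corollary \ref{classify}]
In case (i) we have $k\to\infty$, and Proposition \ref{cp} applies. Part (ii) was proved in Section 4.2.1. Part (iii) follows from Theorems \ref{thmN} and \ref{thmVG}. Finally, $W$ is not asymptotically normal in case (ii), by Lemma \ref{VZ}, or in case (i), where it retains an atom of mass bounded away from zero.
\end{proof}

\subsection{Application: Word matches with mismatches}

Fix an integer $b\geq0$. Let $I_\alpha^{(b)}$ indicate that the two windows of $\alpha$ differ in at most $b$ places, and put $D_2^{(b)}=\sum_\alpha I_\alpha^{(b)}$. For non-uniform strand-symmetric DNA, asymptotic normality was proved in \cite{bkw} for $0\leq\gamma<1/2$. The next theorem supplies the rest of the range conjectured there.

\begin{theorem}
Suppose that $p$ is not uniform, that $k\to\infty$, and that $k\leq\gamma\log_{1/s_2}n$ for some $\gamma<2$. Then $(D_2^{(b)}-\E D_2^{(b)})/(\Var D_2^{(b)})^{1/2}\to Z$ in distribution.
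\end{theorem}

\begin{proof}
Constants may now depend on $b$, while $\lambda,\sigma,\rho,\delta$ keep their meaning for exact matches. The indicator $I_\alpha^{(b)}$ is at most a sum of $k^b$ indicators, each of which requires equality along $k-b$ of the edges of $\alpha$. So the proof of Lemma \ref{forest}(i) gives the bound $Ck^{4b}s_\nu^k$ for the new indicators.

We next bound the variance from below. The pairs with $\nu=2$, including those with equal indices, contribute at least $\lambda-Ck^{2b+2}n^2s_2^{2k}\geq\lambda/2$ for large $k$. For a pair with $\nu=3$, the two indicators are independent and identically distributed given their shared letters, so their covariance is non-negative (as in \cite[Lemma 4.4]{bkw}). If they share a whole window, the covariance is $\Var F(\bA_1)$, where $F(w)$ is the probability that $\bB_1$ differs from $w$ in at most $b$ places. As $F(w)\geq p(w)$, this is at least $s_3^k-Ck^{2b}s_2^{2k}\geq s_3^k/2$. Hence $\Var D_2^{(b)}\geq c\sigma^2$.

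By Lemma \ref{moments}(iii), the standardised statistic has third moment $O(k^C\rho)$ and has $R=O(k^C\delta\rho)$. Both tend to zero, since $\lambda\geq cn^{2-\gamma}$. The result follows from Lemma \ref{local}.
\end{proof}

\appendix

\section{Proofs from the text}

Let $\tn{x}$ be the distance from $x$ to $2\pi\mathbb{Z}$, and let $M=\lfloor m/(2k)\rfloor$. Cut each sequence, from its start, into \emph{blocks} of $2k-1$ letters. Write a block as $uav$, with \emph{centre} $a$ and words $u,v$ of length $k-1$. Exactly $k$ windows contain the centre, and they lie within the block. For the first $M$ blocks they all occur in $D_2$.

For letters $a\neq b$, the \emph{switch vector} $f_{uv}^{ab}$ is the vector of word counts of $uav$ minus that of $ubv$. Condition on the sequence $B$ and on all letters of $A$ except the first $M$ centres. Then $D_2$ is a sum of independent functions of these centres. The factor of the characteristic function that belongs to a block $u\,\cdot\,v$ has modulus at most $1-c\sum_{a,b}\tn{\theta f_{uv}^{ab}\cdot Y}^2$. Averaging over the independent pairs $(u,v)$ gives
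\begin{equation}\label{switch}
\Phi(\theta)\leq\E\exp\Big(-cM\sum_{u,v,a,b}p(u)p(v)\tn{\theta f_{uv}^{ab}\cdot Y}^2\Big).
\end{equation}

\subsection{Proof of Lemma \ref{marker}}

Label two letters $0$ and $1$, where $0$ is a least likely letter. Put $\ell=\lceil\log_2(2k)\rceil$, and call a word \emph{plain} if it does not contain $\ell$ consecutive zeros. We have $p_0\leq1/2$ and $p_0^2/s_2\leq1/2$. So a union bound shows that, for each length $j\leq k$,
\begin{equation}\label{plain}
\sum_{w\ \mathrm{plain}}p(w)\geq\tfrac12,\qquad\sum_{w\ \mathrm{plain}}p(w)^2\geq\tfrac12s_2^j.
\end{equation}
Call a block \emph{active with label $u$} if it has the form
\[u\ \,10^\ell1\ \,x\ \,0\ \,10^{\ell+1}1\ \,v\quad\text{in }A,\qquad\qquad u\ \,10^\ell1\ \,x\ \,10^{\ell+2}1\ \,v\quad\text{in }B.\]
Here $x\in\{0,1\}$ is the centre, $u$ is plain of length $k'=k-\ell-3$, and $v$ is plain. We call the strings $10^\ell1$, $10^{\ell+1}1$ and $10^{\ell+2}1$ \emph{markers}. Choose $k_0$ so that $\ell\geq3$ and $k\geq2\ell+6$. Then each window of an active block contains at least one of the two markers of that block.

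Suppose that a window of an active $A$-block equals a window of an active $B$-block. The right marker of either block does not occur in the other. So both windows contain the left marker, which occurs only once in each block. The two windows are therefore in the same position relative to the centres. As the letters following the centres differ, both windows end at the centre. Thus the two blocks produce exactly one match if their labels and centres agree, and none otherwise.

Let $M_A,M_B$ be independent Poisson variables with mean $M/2$, independent of the letters. They are both at most $M$ outside an event of probability $2\ee^{-cn/k}$. Consider only the active blocks among the first $M_A$ blocks of $A$ and the first $M_B$ blocks of $B$. Their numbers $J_u,J'_u$ with label $u$ are independent Poisson variables. The markers have length $O(\log k)$, so by (\ref{plain}) the means are at least $\mu_u=k^{-C_1}np(u)$ for a constant $C_1$.

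Condition on $M_A$, $M_B$, the set of these active blocks, and all letters except their centres. The centres are then independent Bernoulli variables with parameter $p_1/(p_0+p_1)$. Let $S_u,S'_u$ be the sums of the centres with label $u$ in $A$ and $B$. Since $\mathbf1\{x=x'\}=2xx'-x-x'+1$, on the event $M_A,M_B\leq M$ we have
\[D_2=2\sum_uS_uS'_u+\text{an affine function of the centres}.\]
So the conditional characteristic function factorises over $u$.

We claim that the factor for $u$ has modulus at most $\exp(-c\min\{1,\theta^2J_uJ'_u\})$. Drop the suffix $u$ and assume that $J,J'\geq1$. Conditioning on further centres, one at a time, we may assume that $\theta^2JJ'\leq1$, at the cost of a factor $2$ in the minimum. Integrating first over the centres in $A$ bounds the modulus by $\E F(S')$, where
\[F(z)=\exp\Big(-c\sum_{j=1}^J\tn{2\theta z+\beta_j}^2\Big)\]
for some real $\beta_j$. If $S''$ is an independent copy of $S'$, then
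\[(\E F(S'))^2=\E F(S')F(S'')\leq\E\exp\big(-\tfrac c2J\tn{2\theta(S'-S'')}^2\big).\]
With probability bounded away from zero, $c\sqrt{J'}\leq|S'-S''|\leq\sqrt{J'}$, and then $|2\theta(S'-S'')|\leq\pi$. The right-hand side is therefore at most $1-c\theta^2JJ'$, which proves the claim.

We have $\E\min\{1,\theta^2J_uJ'_u\}\geq c\min\{1,\theta^2\mu_u^2\}$. To see this, use the event $J_u,J'_u\geq1$ if $\mu_u\leq1$, and the event $J_u,J'_u\geq\mu_u/2$ otherwise. By independence,
\[\Phi(\theta)\leq\exp\Big(-c\sum_u\min\{1,\theta^2\mu_u^2\}\Big)+2\ee^{-cn/k}.\]
Finally, by (\ref{plain}), the sum is at least
\[\min\Big\{\theta^2,\frac1{\max_u\mu_u^2}\Big\}\sum_u\mu_u^2\geq\tfrac12\min\{k^{-2C_1}\theta^2\lambda,\,\eta^{-2k'}\}.\]
Since $k-k'=O(\log k)$, the lemma follows. \hfill$\square$

\subsection{Proof of Lemma \ref{linear}}

Fix letters with $p_a>p_b$. Let $\pi_{uv}$ be the sum of $p(w)$ over the $k$ windows $w$ of $uav$. Then $\pi_{uv}\geq p_ap(u)$ and
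\[\E[f_{uv}^{ab}\cdot Y]=n(1-p_b/p_a)\pi_{uv}.\]
Consider the probability measure $\PP^*(u,v)=p(u)^3p(v)/s_3^{k-1}$. Since $s_2<s_4/s_3$,
\[\E^*\pi_{uv}=p_a\sum_{h=0}^{k-1}\Big(\frac{s_4}{s_3}\Big)^{k-1-h}s_2^h\leq C\Big(\frac{s_4}{s_3}\Big)^k,\qquad\E^*p(u)^{-1/2}=\Big(\frac{s_{5/2}}{s_3}\Big)^{k-1}.\]
By Markov's inequality, there is a set $\mathcal V$ with $\PP^*(\mathcal V)\geq1/2$ on which
\[c(s_3/s_{5/2})^{2k}\leq\pi_{uv}\leq C(s_4/s_3)^k.\]
We have $n(s_3/s_2)^k\geq1$ by assumption, and $s_2s_3>s_{5/2}^2$. So on $\mathcal V$,
\[n\pi_{uv}\geq c\,n(s_3/s_2)^k\,(s_2s_3/s_{5/2}^2)^k\geq cn^\epsilon.\]

The sum of $Y_w$ over the windows of $uav$ has the form $\sum_{j\leq n}F(\bB_j)$ with $0\leq F\leq k$, and the same is true for $ubv$. Split $j$ into residue classes modulo $k$ and apply Chernoff's bound to each class. This shows that $f_{uv}^{ab}\cdot Y\asymp n\pi_{uv}$ for all $(u,v)\in\mathcal V$, outside an event of probability $Ckd^{2k}\exp(-cn^\epsilon/k^2)\leq n^{-10}$. The condition on $\theta$ then ensures that $|\theta f_{uv}^{ab}\cdot Y|\leq\pi$. Hence the exponent in (\ref{switch}) has absolute value at least
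\[cM\theta^2n^2\sum_{\mathcal V}p(u)^3p(v)\geq cM\theta^2n^2s_3^k\geq c\theta^2\sigma^2/k.\]
This proves the lemma. \hfill$\square$

\subsection{Proof of Lemma \ref{arcs}}

This is a major arc estimate, of the kind that underlies the $n^{-1}$ rates for quadratic forms in independent vectors \cite{bg}. The bound is trivial if $n<N^3$, so assume that $n\geq N^3$.

If $y\in\mathcal H$ is orthogonal to all switch vectors, then $\sum_{i\leq m}y(\bA_i)$ does not depend on $A_k,\ldots,A_m$. Its variance is then bounded in $m$, so $Q_2(y)=0$. By (\ref{Q23}), $Q_2$ has rank $r\geq7$. We can therefore choose seven linearly independent switch vectors $f_1,\ldots,f_7$. Their Gram matrix $\Gamma$ has integer entries. Its determinant satisfies $1\leq\Delta\leq Ck^{14}$, and the entries of its adjugate are integers of size $O(k^{12})$.

Let $L$ be the integer part of $c(nk^{-25}N^{-2})^{1/2}$, with $c$ small. Then $L\geq n^{1/7}$ and $L^2\geq\ee^{-Ck}n$. Divide the first $M$ blocks of $B$ into seven groups of nearly equal size. Outside an event of probability $\ee^{-cL^2}$, each group $j$ contains at least $L^2$ blocks that equal one of the two strings defining $f_j$. Select the first $L^2$ of them in each group, and condition on this selection and on all letters of $B$ except the selected centres. Then $Y=Y^0+\sum_jS_jf_j$, with $Y^0$ fixed and independent $S_j\sim\mathrm{Bin}(L^2,1/2)$. Multiplication by the adjugate of $\Gamma$ gives
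\[\sum_{j=1}^7\tn{\theta\Delta S_j+\beta_j}^2\leq Ck^{24}\sum_{j=1}^7\tn{\theta f_j\cdot Y}^2,\]
where the $\beta_j$ depend only on $\theta$ and $Y^0$. So (\ref{switch}) implies that
\begin{equation}\label{seven}
\Phi(\theta)\leq\sup_\beta\Big(\E\ee^{-L^2\tn{\theta\Delta S_1+\beta}^2}\Big)^7+\ee^{-cL^2}.
\end{equation}

Put $x=\theta\Delta/(2\pi)>0$, and consider the planar lattice of covolume one
\[\Lambda=\{(q/L,\,L(qx-a)):q,a\in\mathbb{Z}\}.\]
We have $\PP(S_1=q)\leq CL^{-1}\exp\{-(q-L^2/2)^2/L^2\}$. So the expectation in (\ref{seven}) is at most $CL^{-1}\sum_{z\in\Lambda}\ee^{-|z-z_0|^2}$ for some $z_0\in\mathbb{R}^2$. Let $l\leq2$ be the length of a shortest non-zero vector of $\Lambda$. The lattice lies on parallel lines at distance $1/l$, with spacing $l$ along each line. Hence the sum is at most $C(1+1/l)$.

If $l<1$, a shortest vector can be chosen with $q\geq1$, $a\geq0$ and $|qx-a|\leq1/2$, and it satisfies $2Ll\geq q+L^2|qx-a|$. Therefore
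\[\Phi(\theta)^{9/10}\leq\frac C{L^6}+C\sum_{q\geq1,\,a\geq0}\frac{\mathbf1\{|qx-a|\leq1/2\}}{(q+L^2|qx-a|)^{6.3}}.\]

We integrate against $\mathrm{d}x/x$ over $x_0\leq x\leq\Delta$, where $x_0=T\Delta/(2\pi\sqrt\lambda)$. The first term gives $O(L^{-6}\log n)$. The terms with $a=0$ give
\[O\big((L^2x_0)^{-6.3}\big)\leq\ee^{Ck}T^{-6.3}\leq\ee^{Ck}/n.\]
If $a\geq1$, then $1/x\leq2q$ and $a\leq2q\Delta$, and the term for $(q,a)$ gives $O(q^{-5.3}L^{-2})$. These terms total $O(\Delta L^{-2})$. Each of the three contributions is at most $\ee^{Ck}/n$, as required. \hfill$\square$

\section{Standard results used in the text}

\subsection{Smoothing inequalities}

Let $\xi,\xi'$ have characteristic functions $\phi,\phi_1$, and let $\xi'$ have a density bounded by $D$. For $T_1>0$ (see \cite[Section XVI.3]{feller}),
\begin{equation}\label{esseen}
\dK(\xi,\xi')\leq\frac2\pi\int_0^{T_1}|\phi(t)-\phi_1(t)|\,\frac{\dd t}t+\frac{24D}{\pi T_1}.
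\end{equation}
Conversely, fix a smooth probability density $\zeta$ supported in $[1,2]$. The function $\int\zeta(t)\ee^{\ii tx}\dd t$ has an integrable derivative. So integration by parts gives, for any $\xi,\xi'$,
\begin{equation}\label{reverse}
\Big|\int\zeta(t)\{\phi(t)-\phi_1(t)\}\dd t\Big|\leq C\dK(\xi,\xi').
\end{equation}

\subsection{The Chen--Stein bound}

Let $(J_i)$ be a finite family of indicators, and let $J_i$ be independent of the family of $J_j$ with $j$ outside a neighbourhood $\mathcal B_i\ni i$. Let $(J^*_i)$ be independent Poisson variables with the same means. By \cite[Theorem 2]{agg},
\begin{equation}\label{AGG}
d_{\mathrm{TV}}\big((J_i),(J_i^*)\big)\leq2(b_1+b_2),
\end{equation}
where $b_1=\sum_i\sum_{j\in\mathcal B_i}\E J_i\,\E J_j$ and $b_2=\sum_i\sum_{j\in\mathcal B_i\setminus\{i\}}\E J_iJ_j$.

\subsection{Cumulants and moments}

Let $S$ be a sum of $m$ random variables that are bounded in absolute value by $a$ and have a dependency graph of maximal degree $D$. By \cite[Theorem 9.1.7]{fmn}, its cumulants satisfy
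\begin{equation}\label{FMN}
|\kappa_j(S)|\leq2^{j-1}j^{j-2}m(D+1)^{j-1}a^j.
\end{equation}
If $H$ is a polynomial of degree at most three in a Gaussian vector and $q\geq2$, then \cite[Chapter 5]{janson}
\begin{equation}\label{hyper}
(\E|H|^q)^{1/q}\leq C_q(\E H^2)^{1/2},
\end{equation}
where $C_q$ depends only on $q$.

\end{document}
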